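\documentclass[prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Criterion for Local Spontaneous Symmetry Breaking\\
and for Perturbation Theory to All Orders in a Scalar $\phi^4$ Film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbation theory about the non-uniform vacuum of a $\phi^4$ film is compared with the exact Gibbs state. The film has $N$ lattice layers and Dirichlet, Neumann, mixed, Robin or periodic boundary conditions. It is proved that a single parameter decides the comparison, $\epsilon=(g/\tau)[1+N^{-1}\ln(1/\tau)]$, where $g$ is the coupling and $\tau$ is the distance below the mean-field critical point of the film. For small $\epsilon$ the symmetry is broken, and the series for the correlation functions, cut off before order $n$, have errors bounded by $(Cn\epsilon)^n$ in natural units. For large $\epsilon$ and weak coupling the order parameter vanishes, although the vacuum does not. The critical point is therefore displaced by an amount of exact order $g[1+N^{-1}\ln(1/g)]$. All constants are independent of the thickness, the temperature and the boundary conditions.
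\end{abstract}
\maketitle

The critical behavior of a film changes when the correlation length becomes comparable with the thickness. The transition moves to another temperature, the order parameter varies from layer to layer, and the fluctuations cross over from three dimensions to two. Finite-size scaling [1] describes the general form of these effects, and the $\phi^4$ model is the usual starting point for calculating them [2].

For temperatures below the bulk critical point, Yang and Cai [3] proposed to expand about the position-dependent minimum of the Hamiltonian. They called this local spontaneous symmetry breaking. They gave approximate vacuum states for four boundary conditions, and argued from the positivity of the Gaussian term that the expansion is safe. Exact mean-field profiles are now known for many boundary conditions [4]. Fluctuations in films have been treated by expansion about four dimensions above the bulk critical point [5], and by a lowest-mode method below it [6]. These calculations come without bounds on their errors.

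Positivity of the Gaussian term cannot supply such a bound. It says nothing about domains of the opposite vacuum, and the gap closes at the mean-field transition of the film. The usual test, the Levanyuk--Ginzburg criterion [7], only checks self-consistency. Rigorous results exist for homogeneous systems. Glimm, Jaffe and Spencer [8] proved symmetry breaking and controlled the expansion about mean field theory in two dimensions. Asymptotic low-temperature series were established for lattice models with bounded spins in Refs.~[9,10]. For continuum fields, Ref.~[11] gives contour bounds in three dimensions, and Ref.~[12] an expansion on a finite two-dimensional torus. To our knowledge, no earlier result controls the expansion about the vacuum of a film uniformly in thickness and temperature, or shows where it stops being valid.

In this Letter we do both for the lattice model. We identify the vacuum and shift the order parameter. We then state the result and prove the error bound to all orders. Finally we show that, apart from a constant factor, its range of validity cannot be enlarged. The Peierls argument for blocks is adapted from Ref.~[8], and the use of integration by parts with a priori moment bounds follows Ref.~[10]. The main work is to obtain moment bounds that are uniform in all parameters.

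The sites of the film are $x=({\bf r},z)$, with $z=1,\dots,N$ and ${\bf r}$ in an $M\times M$ torus, $M$ being a power of two. There are $V=M^2N$ sites. The partition function is
\begin{equation}
Z=\int\prod_x d\phi_x\,e^{-H/g},\qquad
H=\tfrac12\big(\phi,(-\Delta_\parallel+\Lambda-\kappa)\phi\big)+\sum_x\big(\tfrac14\phi_x^4-h\phi_x\big),
\label{H}
\end{equation}
where $\Delta_\parallel$ is the lateral lattice Laplacian and $h\ge0$. This is the lattice form of the model of Ref.~[3] with a rescaled field; in the notation used there, $\kappa=-\gamma$ and $g=u/6$. The matrix $\Lambda$ acts across the film,
\begin{equation}
(f,\Lambda f)=\sum_{z=1}^{N-1}(f_{z+1}-f_z)^2+\alpha f_1^2+\alpha'f_N^2,\qquad 0\le\alpha,\alpha'\le1 .
\label{Lambda}
\end{equation}
A face is of Dirichlet type if its parameter is 1, of Neumann type if it is 0, and of Robin type in between. For periodic conditions the last two terms are replaced by $(f_N-f_1)^2$.

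Let $\lambda$ be the lowest eigenvalue of $\Lambda$ and $\psi>0$ its normalized eigenvector. Every interval $I$ of layers supports a sine function $f$ with $(f,\Lambda f)\le\pi^2\|f\|^2/(|I|+1)^2$. In particular $0\le\lambda\le\pi^2/N^2$. We put
\begin{equation}
\tau=\kappa-\lambda,\qquad \sigma=1+\frac1N\ln\frac1\tau,\qquad
\epsilon=\frac{g\sigma}{\tau},\qquad \tau_G=g\Big(1+\frac1N\ln\frac1g\Big).
\label{par}
\end{equation}
Unless stated otherwise $0<\tau\le1$, so that the length $\tau^{-1/2}$ is at least one lattice spacing. No relation between this length and $N$ is assumed.

The state $\langle\cdot\rangle$ of the infinite film is any limit point of the Gibbs states as $M\to\infty$ and then $h\downarrow0$. Probabilities are written ${\rm Pr}$. For a function $F$ of the field we set $\|F\|_p=\langle|F|^p\rangle^{1/p}$ and $F^\pm=\max(\pm F,0)$. Norms without an index are Euclidean. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

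Three standard facts about the model on the torus will be used. The first is the Griffiths inequalities [13]. Consider products of single-spin functions, each of which is even or odd, and non-negative and non-decreasing on $[0,\infty)$. Such products have non-negative means and covariances, as they do in an Ising ferromagnet in a non-negative field. Their means therefore increase with $\kappa$ and with each coupling $\phi_x\phi_y$. The second is the FKG inequality [13]: increasing functions of the field have non-negative covariance. The third is the chessboard estimate [14]. Tile the film by equal blocks $B$ that span its thickness, with an even number in each direction. Take an event in one block that is invariant under lateral reflections, and let $P_{\rm all}$ be the probability that it occurs in every block. Then it occurs in $k$ given blocks with probability at most $P_{\rm all}^{k|B|/V}$. Only lateral reflections are involved, so this holds for every $\Lambda$.

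We begin with the vacuum, at $h=0$. For $\tau>0$ the function $\frac12(f,(\Lambda-\kappa)f)+\frac14\sum_z f_z^4$ has a negative minimum, and it is not raised by $f\to|f|$. A non-negative minimizer $\Psi$ satisfies
\begin{equation}
S\Psi=0,\qquad S=\Lambda-\kappa+\Psi^2 .
\label{EL}
\end{equation}
It is strictly positive, since a zero would spread to the neighboring layers. Summation by parts gives
\[
(f,Sf)=\sum_{{\rm bonds}\ zz'}\Psi_z\Psi_{z'}\Big(\frac{f_z}{\Psi_z}-\frac{f_{z'}}{\Psi_{z'}}\Big)^2 ,
\]
and the same formula holds for $\Lambda-\lambda$ with $\psi$ in place of $\Psi$. Completing the square, as in Ref.~[15], we find
\begin{equation}
H[\phi]-H[\Psi]=\tfrac12(\phi,A_0\phi)+W,\qquad A_0=-\Delta_\parallel+S,\qquad
W=\tfrac14\sum_x(\phi_x^2-\Psi_z^2)^2 .
\label{split}
\end{equation}
Both terms are non-negative, and they vanish together only at $\phi=\pm\Psi$. These are thus the only vacua, and the positive solution of Eq.~(\ref{EL}) is unique. For Neumann and periodic conditions it is the constant $\sqrt\kappa$ at every thickness. This holds in the continuum as well, so the profiles in Eqs.~(7) and (9) of Ref.~[3] are not minima.

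For the other boundary conditions, concavity will take the place of an explicit formula. At a maximum of $\Psi$, Eq.~(\ref{EL}) gives $\Psi^2\le\kappa$. Hence $\Lambda v\ge0$ for both $v=\Psi$ and $v=\psi$. In the periodic case $v$ is constant. Otherwise, with $v_0=(1-\alpha)v_1$ and $v_{N+1}=(1-\alpha')v_N$, the sequence $v_0,\dots,v_{N+1}$ is non-negative and concave. So on any interval $I$ of layers $v$ is unimodal, with a maximum $v_*$ at some $z_*$, and $v\ge v_*/4$ on at least half of $I$. It follows that
\begin{equation}
\tau\le\max_z\Psi_z^2\le C\tau .
\label{size}
\end{equation}
The first bound comes from $(\psi,S\psi)\ge0$. The second comes from $\sum\psi\Psi^3=\tau\sum\psi\Psi$, on keeping only the middle half of the film on the left.

Concavity also gives two inequalities for an arbitrary $f$. Write $f=wv$ and $E_I=\sum_{z,z+1\in I}v_zv_{z+1}(w_z-w_{z+1})^2$. Then for $b>0$
\begin{equation}
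\sum_I(f-w_{z_*}v)^2\le|I|^2E_I,\qquad
E_I+b\sum_I\frac{v^2}{v_*^2}f^2\ge c\min(|I|^{-2},b)\sum_If^2 .
\label{poin}
\end{equation}
Indeed, $v\ge v_z$ between $z$ and $z_*$, so the Schwarz inequality gives $v_z^2(w_z-w_{z_*})^2\le|I|E_I$. Summing over $z$ proves the first inequality. For the second, let $f'=f-w_{z_*}v$ and take norms on $I$. Since $\|v^2/v_*\|\ge c\|v\|$, we have $c|w_{z_*}|\,\|v\|\le\|vf/v_*\|+\|f'\|$. Thus $\|f\|\le C(\|vf/v_*\|+\|f'\|)$, and the first inequality bounds $\|f'\|$.

Now shift the order parameter, $\phi=\Psi+\eta$. At $h=0$,
\begin{equation}
H=H[\Psi]+\tfrac12(\eta,A\eta)+\sum_x\big(\Psi_x\eta_x^3+\tfrac14\eta_x^4\big),\qquad
A=-\Delta_\parallel+A_\perp,\quad A_\perp=S+2\Psi^2 ,
\label{shift}
\end{equation}
where $\Psi_x=\Psi_z$. The Gaussian term obeys
\begin{equation}
A_\perp\ge c\,(\Lambda-\lambda+\tau).
\label{gap}
\end{equation}
To see this, let $m=\lceil5\tau^{-1/2}\rceil$. If $N\le2m$, take the whole thickness as one interval $I$. Otherwise cut it into intervals of between $m$ and $2m$ layers. On each interval $\max_I\Psi^2\ge\tau/2$. This follows from Eq.~(\ref{size}) in the first case, and from testing $S\ge0$ with the sine function of $I$ in the second. Summing the second inequality (\ref{poin}) over the intervals gives $A_\perp\ge c\tau$. A convex combination with $A_\perp\ge\Lambda-\lambda-\tau$ gives Eq.~(\ref{gap}).

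The Green's function $G=A^{-1}$ therefore exists. Its entries are non-negative, because the off-diagonal entries of $A$ are non-positive. Integration by parts reads $\langle F\,\partial H/\partial\phi_y\rangle=g\langle\partial F/\partial\phi_y\rangle$, or
\begin{equation}
\langle\eta_xF\rangle=\sum_yG(x,y)\Big[g\Big\langle\frac{\partial F}{\partial\phi_y}\Big\rangle-\langle(U_y-h)F\rangle\Big],
\qquad U_y=3\Psi_y\eta_y^2+\eta_y^3 .
\label{SD}
\end{equation}
Formal iteration at $h=0$ produces the Feynman series $\sum_jg^j\Gamma_j(x_1,\dots,x_k)$ for $\langle\eta_{x_1}\cdots\eta_{x_k}\rangle$. Its coefficients are fixed by $\Gamma_j(\emptyset)=\delta_{j0}$, by $\Gamma_j=0$ for $2j<k$, and by
\begin{equation}
\Gamma_j(x,X)=\sum_{x'\in X}G(x,x')\Gamma_{j-1}(X\setminus x')
-\sum_yG(x,y)\big[3\Psi_y\Gamma_j(y,y,X)+\Gamma_j(y,y,y,X)\big],
\label{rec}
\end{equation}
where $X$ is a list of sites, with repetitions allowed.

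We can now state the result. {\it There are absolute constants $\epsilon_0,g_0,c_0,C_0>0$ such that the following holds for every $N\ge1$ and all the boundary conditions above.}

(A) {\it If $0<\tau\le1$ and $\epsilon\le\epsilon_0$, then for all integers $n\le1/\epsilon$ and $1\le k\le2n$, and all sites $x_1,\dots,x_k$,}
\begin{equation}
\Big|\langle\eta_{x_1}\cdots\eta_{x_k}\rangle-\sum_{j<n}g^j\Gamma_j(x_1,\dots,x_k)\Big|\le\tau^{k/2}(C_0n\epsilon)^n .
\label{main}
\end{equation}

(B) {\it If $g\le g_0$ and $\tau\le c_0\tau_G$, then $\langle\phi_x\rangle=0$ for all $x$.}

For example, $n=2$ gives
\begin{equation}
\begin{aligned}
\langle\phi_x\rangle&=\Psi_x-3g\sum_yG(x,y)\Psi_yG(y,y)+O(\sqrt\tau\,\epsilon^2),\\
\langle\phi_x\phi_y\rangle-\langle\phi_x\rangle\langle\phi_y\rangle&=gG(x,y)+O(\tau\epsilon^2).
\end{aligned}
\end{equation}
Here $G$ contains the full profile $\Psi_z^2$. Replacing it by its average, as in Ref.~[3], changes the leading term unless $\Psi$ is constant. Taking $n$ close to $1/(eC_0\epsilon)$ reduces the error in Eq.~(\ref{main}) to $C\tau^{k/2}e^{-c/\epsilon}$.

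The two statements are complementary. If $\tau=t\tau_G$ and $g\le1$, Eq.~(\ref{par}) gives $\epsilon\le[1+\ln^+(1/t)]/t$. So at weak coupling (B) applies whenever $\epsilon$ exceeds an absolute constant, while (A) applies for $\tau_G/\epsilon_0\le\tau\le1$. In the latter range the symmetry is broken, by Eq.~(\ref{size}) and the case $n=k=1$, provided $\epsilon_0$ is chosen small. The true critical point $\tau_c$ of the film thus satisfies
\begin{equation}
c\,g\Big(1+\frac1N\ln\frac1g\Big)\le\tau_c\le C\,g\Big(1+\frac1N\ln\frac1g\Big),\qquad g\le g_0 .
\label{tc}
\end{equation}
For $N=1$ the logarithm is the familiar one of Wick ordering in two dimensions [8].

To prove (A) we estimate $G$, bound the fluctuations above the vacuum, and then bound those below it, first in thin films and then in thick ones. Iteration of Eq.~(\ref{SD}) will finish the proof. We assume $\epsilon\le1$ throughout, so that $g\le\tau$.

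The estimates for $G$ start from the inequality $f_z^2\le2\|f\|^2/m+2m(f,\Lambda f)$, valid for integers $1\le m\le N$. It follows by comparing $f_z$ with the smallest $|f|$ among $m$ consecutive layers containing $z$. Let $T\ge0$ be a matrix with $\Lambda\le T+b/N^2$. The choice $m=\min(N,\lceil s^{-1/2}\rceil)$ gives
\begin{equation}
(T+s)^{-1}(z,z)=\sup_f\frac{f_z^2}{(f,(T+s)f)}\le C(1+b)\Big(\frac1{Ns}+\frac1{\sqrt s}\Big)
\label{res}
\end{equation}
for $0<s\le1$, and for $s>1$ the bound is trivial. We apply it to $T=\Lambda-\lambda$ and $s=\tau+\omega$, where $\omega({\bf q})=4-2\cos q_1-2\cos q_2$ is the symbol of $-\Delta_\parallel$. Using Eq.~(\ref{gap}) and integrating over ${\bf q}$, we obtain the first of the bounds
\begin{equation}
G(x,x)\le C\sigma,\qquad \sum_yG(x,y)\le C/\tau .
\label{G}
\end{equation}

The sum in the second bound equals $\sum_if_i$, where $f=A_\perp^{-1}\delta_z$. For periodic conditions this is $1/(2\tau)$. Otherwise we use the weight $\chi_i=e^{\nu|i-z|}$, following Ref.~[16]. For $\nu\le1$,
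\[
c\tau\|\chi f\|^2\le(\chi f,A_\perp\chi f)=f_z+\sum_i(\chi_{i+1}-\chi_i)^2f_if_{i+1}\le f_z+C\nu^2\|\chi f\|^2 .
\]
If $\nu$ is a small multiple of $\sqrt\tau$, this gives $\|\chi f\|^2\le Cf_z/\tau$. With $m=\min(N,\tau^{-1/2})$ we have $f_z\le C/(m\tau)$ by Eq.~(\ref{res}), and $\|1/\chi\|^2\le Cm$. The Schwarz inequality then gives $\sum_if_i\le C/\tau$. Both bounds (\ref{G}) also hold on sufficiently large tori.

One more estimate is needed for thin films. Fix $K\ge1$ and call the film thin if $N^2\tau\le K^2$. Constants that depend on $K$ carry it as an index. Let $\ell$ be the power of two with $\tau^{-1/2}\le\ell<2\tau^{-1/2}$. A block $B$ is a $2\ell\times2\ell\times N$ box with a lateral corner in $\ell\mathbb Z^2$, so the blocks form four tilings. We write $[f]_B$ for the root mean square of $f$ over $B$.

Let $\hat G=(A_\perp+\omega)^{-1}$. Since $|\nabla\omega|^2\le4\omega$, $|\nabla^2\omega|\le4$ and $\|\hat G\|\le C/(\omega+\tau)$, we have
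\[
\|(1-\tau\nabla_{\bf q}^2)\hat G\delta_z\|^2\le C\|\hat G\delta_z\|^2\le C\,\hat G(z,z)/(\omega+\tau).
\]
For a thin film, Parseval's identity and Eq.~(\ref{res}) now give
\[
\sum_{y=({\bf r}',z')}(1+\tau|{\bf r}-{\bf r}'|^2)^2G(x,y)^2\le C\Big(\frac1{N\tau}+\frac1{\sqrt\tau}\Big)\le\frac{C_K}{N\tau}.
\]
By the Schwarz inequality, $(\sum_yG(x,y)|\eta_y|)^2$ is at most $C_K\tau^{-2}$ times a fixed weighted average of $[\eta]_B^2$ over a tiling. Hence, for $p\ge2$,
\begin{equation}
\Big\|\sum_yG(x,y)|\eta_y|\Big\|_p\le\frac{C_K}{\tau}\sup_B\big\|[\eta]_B\big\|_p .
\label{smooth}
\end{equation}

Fluctuations above the vacuum can be bounded at any thickness. On the torus, take $F=(\eta_x^+)^{p-1}$ with $p\ge2$. We claim that $\langle U_yF\rangle\ge0$. As a function of $t=\phi_y$, $U(t)=(t-\Psi_y)^2(t+2\Psi_y)$. So $U(t)\ge0$ for $t\ge0$, and $U(t)+U(-t)=4\Psi_y^3$. Condition on all the moduli $|\phi|$. The signs $s$ then form an Ising ferromagnet, and $F$ is a non-negative constant times the indicator of $s_x=1$. Let $P_\pm$ be the probability that $s_x=1$ and $s_y=\pm1$. The difference $P_+-P_-$ is the mean of $(s_y+s_xs_y)/2$, which is non-negative. Thus $P_+U(|\phi_y|)+P_-U(-|\phi_y|)\ge0$, as claimed.

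We may therefore drop $U_y$ from Eq.~(\ref{SD}) to get an upper bound. H\"older's inequality then gives $\|\eta_x^+\|_p\le[pgG(x,x)]^{1/2}+Ch/\tau$. Also ${\rm Pr}(\phi_x<-t)\le{\rm Pr}(\phi_x>t)$ for $t\ge0$, by the Griffiths inequality. So all moments stay bounded as $M\to\infty$ and $h\downarrow0$, and limit states exist. By Eqs.~(\ref{size}) and (\ref{G}) they obey
\begin{equation}
\|\eta_x^+\|_p\le C\sqrt{p\epsilon\tau},\qquad \|\eta_x\|_p\le C\sqrt\tau\,(1+\sqrt{p\epsilon}),\qquad p\ge2 .
\label{crude}
\end{equation}
The local form of integration by parts passes to the limit. Since $G$ is summable, Eq.~(\ref{SD}) holds in the infinite film with $h=0$. Taking $F={\rm sgn}(\eta_x)|\eta_x|^{p-1}$ there and using H\"older's inequality again, we get
\begin{equation}
\|\eta_x\|_p\le C\sqrt{p\epsilon\tau}+\Big\|\sum_yG(x,y)U_y\Big\|_p .
\label{boot}
\end{equation}

Fluctuations below the vacuum include domains of the opposite sign. The central estimate is the following. For every $\delta>0$ there is an $a>0$, depending only on $\delta$, such that
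\begin{equation}
{\rm Pr}\big(|\eta_x|>\delta\sqrt\tau\big)\le e^{-a/\epsilon}\qquad\hbox{whenever }\epsilon\le a .
\label{conc}
\end{equation}
We first prove it for thin films, allowing $a$ to depend on $K$ as well.

Consider a thin film on the torus at $h=0$, and denote its state by $\langle\cdot\rangle_0$. Fix one tiling and let $D_B=\min_\pm\sum_B(\phi\mp\Psi)^2$. In each block write $\phi=b\Psi+\phi'$ with $\phi'$ orthogonal to $\Psi$, and let $\Pi$ be the projection $\phi\mapsto\phi'$. Then
\[
D_B=\sum_B\phi'^2+(|b|-1)^2\sum_B\Psi^2,\qquad
\big||b|-1\big|\Psi^2\le|\phi^2-\Psi^2|+\Psi|\phi'| .
\]
We square the last inequality, sum it, and use $\sum_B\Psi^4\ge c\tau\sum_B\Psi^2$. The result is
\begin{equation}
\tau\sum_BD_B\le C\big[\tau(\phi,\Pi\phi)+W\big].
\label{D}
\end{equation}
By the first inequality (\ref{poin}), $S$ has a gap of at least $N^{-2}\ge\tau/K^2$ above its zero mode. The lateral Laplacian of a block with free edges has a gap of at least $c\tau$. Dropping the gradient terms between blocks, we get $A_0\ge c_K\tau\Pi$. We can thus choose $0<\theta\le\frac12$, depending only on $K$, with $4\theta\tau\Pi\le A_0$.

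By Eq.~(\ref{split}), the mean of $\exp\{\theta[\tau(\phi,\Pi\phi)+W]/g\}$ equals $Z_\theta/Z_0$, where
\[
Z_\theta=\int\prod_xd\phi_x\,\exp\Big\{-\frac1g\Big[\tfrac12\big(\phi,(A_0-2\theta\tau\Pi)\phi\big)+(1-\theta)W\Big]\Big\}.
\]
Completing the square at each site gives $W/2\ge\frac12g\|\phi\|^2-Cg\tau V$, and this bounds $Z_\theta$ above. Jensen's inequality for the Gaussian part of Eq.~(\ref{shift}) bounds $Z_0$ below. With $A_\theta=A_0-2\theta\tau\Pi+g$, the bounds are
\[
Z_\theta\le\frac{(2\pi g)^{V/2}}{\sqrt{\det A_\theta}}\,e^{C\tau V},\qquad
Z_0\ge\frac{(2\pi g)^{V/2}}{\sqrt{\det A}}\exp\Big[-\frac{3g}4\sum_xG(x,x)^2\Big].
\]
The last exponent is at least $-C\tau\sigma V$, because $g\sigma\le\tau$.

To compare the determinants, let $e_j$ be the ordered eigenvalues of $A_0$. By the min-max principle, those of $A$ are at most $e_j+C\tau$, and those of $A_\theta$ are at least $\max(e_j/2+g,\,e_j-\tau)$. Therefore, for large $M$,
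\[
\ln\frac{\det A}{\det A_\theta}\le C\sum_j\ln\Big(1+\frac{\tau}{e_j+g}\Big)
=C\int_g^{g+\tau}{\rm Tr}\,(A_0+s)^{-1}ds\le C_K\tau\sigma V .
\]
In the last step we used Eq.~(\ref{res}) with $T=S$, which is allowed since $\Lambda\le S+\kappa$ and $\kappa\le(\pi^2+K^2)/N^2$. It bounds the trace by $C_KV[1+N^{-1}\ln^+(1/s)]$. Together with Eq.~(\ref{D}) this proves
\begin{equation}
\Big\langle\exp\Big(\frac{c_K\tau}{g}\sum_BD_B\Big)\Big\rangle_0\le e^{C_K\tau\sigma V}.
\label{free}
\end{equation}

Fix $0<\beta<1/8$. Call a block good if $D_B\le\beta^2\tau|B|$, and bad otherwise. By Eq.~(\ref{free}), all blocks of a tiling are bad with probability at most $\exp[-\tau\sigma V(c_K\beta^2/\epsilon-C_K)]$. Among any $k$ blocks, at least $k/4$ belong to one tiling. Since $\tau\sigma|B|\ge1$, the chessboard estimate shows that, for small $\epsilon$, any $k$ given blocks are all bad with probability at most $e^{-2a_1k/\epsilon}$. Here $a_1>0$ and the required smallness depend only on $K$ and $\beta$.

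A good block carries the sign of the vacuum to which it is close. Two neighboring blocks, displaced by $\ell$ along an axis, share half their sites, and $\sum\Psi^2\ge\tau|B|/64$ on the overlap. If both are good, their signs agree, because $\beta<1/8$. Now suppose that two blocks are not joined by a chain of neighboring good blocks within a fundamental square of the torus. By planar duality, some set of $k\ge1$ bad blocks, connected by axial or diagonal steps, separates them or contains one of them. Such a set comes within $k$ steps of one of the two, so there are at most $C^k$ choices for it. Hence any two blocks are good and of equal sign, except with probability at most
\[
\sum_{k\ge1}C^ke^{-2a_1k/\epsilon}\le e^{-a_1/\epsilon}\equiv\rho
\]
for small $\epsilon$. By Markov's inequality and the symmetry $\phi\to-\phi$, with probability at least $1/4$ a fraction $1-2\rho$ or more of all blocks are good and positive.

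Next we pass to $h>0$. Let $Y_B$ be the function of $[\eta^-]_B$ that equals 1 up to $\beta\sqrt\tau$, equals 0 from $2\beta\sqrt\tau$ on, and is linear in between. It is increasing and Lipschitz in $\phi$, and it equals 1 on good positive blocks. Let $Y$ be its average over all $n_B$ blocks. For given $h>0$ there is a $t>0$, independent of $M$, such that $h\sum_x\phi_x/g-tn_BY$ is increasing in $\phi$. Let $\langle\cdot\rangle'$ be the state $\langle\cdot\rangle_0$ reweighted by $e^{tn_BY}$. It is also the state $\langle\cdot\rangle_h$ in the field $h$, reweighted by a decreasing function. The FKG inequality and convexity in $t$ give
\[
\langle Y_B\rangle_h=\langle Y\rangle_h\ge\langle Y\rangle'\ge\frac{\ln\langle e^{tn_BY}\rangle_0}{tn_B}\ge1-2\rho-\frac{\ln4}{tn_B}.
\]
In the infinite film, therefore, $[\eta^-]_B\ge2\beta\sqrt\tau$ has probability at most $2\rho$.

It remains to go from blocks to sites. Take $p=p_0/\epsilon\ge2$ with $p_0\le1$. The last result, Eq.~(\ref{crude}) and the Schwarz inequality give
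\[
\big\|[\eta]_B\big\|_p\le C\sqrt\tau\,\zeta,\qquad \zeta=\sqrt{p_0}+\beta+e^{-a_1/(2p_0)} .
\]
Since $U_y^2=|\eta_y|\cdot|\eta_y|^3(3\Psi_y+\eta_y)^2$, the Schwarz inequality also gives
\[
\Big\|\sum_yG(x,y)U_y\Big\|_p^2\le\Big\|\sum_yG(x,y)|\eta_y|\Big\|_p\,
\Big\|\sum_yG(x,y)|\eta_y|^3(3\Psi_y+\eta_y)^2\Big\|_p .
\]
The first factor is at most $C_K\tau^{-1/2}\zeta$, by Eq.~(\ref{smooth}). The second is at most $C\tau^{3/2}$, by Eqs.~(\ref{G}) and (\ref{crude}). So Eq.~(\ref{boot}) yields $\|\eta_x\|_p\le C_K\sqrt\tau(\sqrt{p_0}+\sqrt\zeta)$. We choose first $\beta$ and then $p_0$ so small that this is at most $\delta\sqrt\tau/e$. Markov's inequality bounds the probability in Eq.~(\ref{conc}) by $e^{-p_0/\epsilon}$. This settles thin films.

Thick films are handled by comparison with thin ones. Let $d=\lceil K\tau^{-1/2}\rceil$, where $K\ge\pi$ will be chosen in terms of $\delta$. If $N\le2d$, the film is thin with parameter $4K$. Otherwise, given a layer $z$, let $I$ be the interval of $2d-1$ layers centered at $z$. If this does not fit into the film, take the $2d-1$ layers next to the nearer face. In the periodic case it always fits.

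Delete the couplings $\phi_x\phi_y$ between $I$ and the other layers. Then $I$ becomes a film of the form (\ref{Lambda}), with Dirichlet conditions on the cut faces. Its parameter $\tau_I$ satisfies $\tau/2\le\kappa-\pi^2/(2d)^2\le\tau_I\le\tau$, so it too is thin with parameter $4K$. Since $|I|\ge\tau^{-1/2}$, it has $\epsilon_I\le Cg/\tau\le C\epsilon$.

Its vacuum $\Psi^I$ is close to $\Psi$ in the layer $z$. To show this, let $\Psi^D$ be the vacuum of $I$ with two Dirichlet faces. For the equation of $\Psi^I$, $\Psi^D$ is a subsolution and $\Psi$ is a supersolution. Hence $\Psi^D\le\Psi^I\le\Psi$, by the maximum principle applied at a maximum of each ratio. Being symmetric and concave, $\Psi^D$ is largest at the center of $I$. Its square there is at least $\kappa-\pi^2/(2d)^2$, by Eq.~(\ref{size}). As $\Psi^2\le\kappa$, the ratio $w=\Psi^I/\Psi$ satisfies $w^2\ge1-\pi^2/(4K^2)$ at the center.

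If $z$ is not the center, we may assume that $I$ starts at layer 1 and that $z<d$. Put $J_i=\Psi_i\Psi_{i+1}(w_i-w_{i+1})$ and $J_0=0$. The two vacuum equations give
\[
J_i-J_{i-1}=\Psi_i\Psi_i^I\big[\Psi_i^2-(\Psi_i^I)^2\big]\ge0,\qquad 1\le i<d .
\]
So $J_i\ge0$ and $w_z\ge w_d$. In every case $\Psi_z-\Psi_z^I\le C\sqrt\tau/K^2$, and we fix $K$ so that this is at most $\delta\sqrt\tau$.

Suppose first that $\Psi_z>3\delta\sqrt\tau$. Let $f$ be odd, continuous and non-decreasing, equal to 0 on $[0,\Psi_z-3\delta\sqrt\tau]$ and to 1 from $\Psi_z-2\delta\sqrt\tau$ on. By the Griffiths inequality, deleting couplings lowers the mean of $f(\phi_x)$. We take limits along common subsequences and use the result for thin films, which gives
\[
{\rm Pr}\big(\eta_x>-3\delta\sqrt\tau\big)\ge\langle f(\phi_x)\rangle\ge\langle f(\phi_x)\rangle_I\ge1-2e^{-a/\epsilon_I}.
\]
In any layer, the first bound (\ref{crude}) with $p=c\delta^2/\epsilon$ gives ${\rm Pr}(\eta_x>\delta\sqrt\tau)\le e^{-c\delta^2/\epsilon}$ for small $\epsilon$. Finally, if $\Psi_z\le3\delta\sqrt\tau$, then
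\[
{\rm Pr}\big(|\eta_x|>7\delta\sqrt\tau\big)\le2\,{\rm Pr}\big(\phi_x>4\delta\sqrt\tau\big)\le2\,{\rm Pr}\big(\eta_x>\delta\sqrt\tau\big).
\]
Replacing $\delta$ by $\delta/7$ and decreasing $a$, we obtain Eq.~(\ref{conc}) for every thickness.

We can now complete the proof of (A). Let $2\le p\le1/\epsilon$ and $\delta\le1$. Where $|\eta_y|\le\delta\sqrt\tau$, we have $|U_y|\le C\delta\tau|\eta_y|$. The remaining configurations contribute at most $C\tau^{3/2}e^{-a/(2p\epsilon)}$ to $\|U_y\|_p$, by Eqs.~(\ref{crude}) and (\ref{conc}). Equations (\ref{G}) and (\ref{boot}) then give
\[
\sup_x\|\eta_x\|_p\le C\sqrt{p\epsilon\tau}+C\delta\sup_x\|\eta_x\|_p+C\sqrt\tau\,e^{-a/(2p\epsilon)} .
\]
Fix $\delta$ so that $C\delta\le\frac12$. This makes $a$ an absolute constant, and $e^{-a/(2p\epsilon)}\le C\sqrt{p\epsilon}$. For $p>1/\epsilon$ we use Eq.~(\ref{crude}) directly. Thus, for $\epsilon\le\epsilon_0$,
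\begin{equation}
\|\eta_x\|_p\le C\sqrt{p\epsilon\tau}\qquad\hbox{for all }p\ge2 .
\label{mom}
\end{equation}

Let $\tau^{k/2}R_{k,n}$ be the supremum over the sites of the left side of Eq.~(\ref{main}). Note that $R_{0,n}=0$ for $n\ge1$. Subtracting the recursion (\ref{rec}) from Eq.~(\ref{SD}), and using $G(x,y)^2\le G(x,x)G(y,y)$ with Eq.~(\ref{G}), we find
\begin{equation}
R_{k,n}\le C_1\big[(k-1)\epsilon R_{k-2,n-1}+R_{k+1,n}+R_{k+2,n}\big],
\label{R}
\end{equation}
where the first term is absent for $k=1$. We claim that, for a large absolute constant $C_2\ge1$,
\[
R_{k,n}\le C_2^{(2n-k)^+}(C_2n\epsilon)^n,\qquad 1\le k\le2n+1,\quad 1\le n\le1/\epsilon .
\]
For $k=2n$ and $k=2n+1$ the sum in Eq.~(\ref{main}) vanishes. Equation (\ref{mom}) gives $R_{k,n}\le(Ck\epsilon)^{k/2}$, which implies the claim. For $k<2n$ we use induction on $n$, and downward induction on $k$ at fixed $n$. The first term in Eq.~(\ref{R}) is at most $2C_1/C_2$ times the claimed bound, and so is the sum of the other two. It suffices to take $C_2\ge4C_1$. This proves (A) with $C_0=C_2^3$.

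We turn to (B). By monotonicity in $\kappa$ we may assume $0<\tau\le\tau_G$. Put $\mu_z=\langle\phi_x\rangle\ge0$ and $Q_z=\langle\phi_x^2\rangle$. Integration by parts gives $((\Lambda-\kappa)\mu)_z+\langle\phi_x^3\rangle=0$, and the Griffiths inequality gives $\langle\phi_x^3\rangle\ge Q_z\mu_z$. Hence
\begin{equation}
\big(\mu,(\Lambda-\lambda+Q)\mu\big)\le\tau\|\mu\|^2 .
\label{mu}
\end{equation}
It is enough to show that $\Lambda-\lambda+Q\ge c\tau_G$, since then $\mu=0$ whenever $\tau<c\tau_G$.

We first bound $Q$ from above. It increases with $\kappa$, and at $\tau=\tau_G$ we have $\epsilon\le1$. So Eqs.~(\ref{size}) and (\ref{crude}) give $3Q_z\le C\tau_G\le\sqrt g$ for $g\le g_0$. This upper bound in turn yields a lower one, by the Cram\'er--Rao argument. Let $A_c=-\Delta_\parallel+\Lambda-\lambda$. For finitely supported $f$ put $F=\sum_yf_y\,\partial H/\partial\phi_y$. Integration by parts gives
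\[
\langle\phi_xF\rangle=gf_x,\qquad
\langle F^2\rangle=g\big(f,(A_c-\tau+3Q)f\big)\le g\big(f,(A_c+\sqrt g)f\big).
\]
The Schwarz inequality, optimized over $f$, shows that $Q_z\ge g(A_c+\sqrt g)^{-1}(x,x)$. This matrix element is at least $1/13$, because $A_c\le12$. It is also at least $c\psi_z^2\ln(1/g)$, as one sees by keeping only the transverse mode $\psi$. Since $\max\psi^2\ge1/N$,
\[
Q_z\ge c\,g+c\,b\,\frac{\psi_z^2}{\max\psi^2},\qquad b=\frac gN\ln\frac1g .
\]
The second inequality (\ref{poin}), with $v=\psi$, now gives $\Lambda-\lambda+Q\ge cg+c\min(N^{-2},b)$. Recall that $\tau_G=g+b$. If $b\le g$, the first term suffices. If $b>g$, then $N<\ln(1/g)$ and $bN^2\le g\ln^2(1/g)\le1$, so the minimum equals $b$. In both cases $\Lambda-\lambda+Q\ge c\tau_G$, which proves (B).

In summary, the expansion about the local vacuum of a $\phi^4$ film describes the exact ordered state to all orders when $\epsilon$ is small, with an error that can be made exponentially small in $1/\epsilon$. The estimate is uniform from a single layer to arbitrarily thick films, for all the boundary conditions considered. When $\epsilon$ is large and the coupling is weak, the Gaussian term is still positive but the film is disordered. The criterion is therefore sharp up to constants, and it locates the critical point as in Eq.~(\ref{tc}). These statements concern the lattice model and the expansion in its bare coupling. Resummed expansions about a shifted critical point, the continuum limit at fixed renormalized coupling, and the rate of decay of correlations are not treated here.

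\begin{thebibliography}{99}
\bibitem{r1} M.E. Fisher and M.N. Barber, Phys. Rev. Lett. {\bf 28}, 1516 (1972).
\bibitem{r2} E. Br\'ezin and J. Zinn-Justin, Nucl. Phys. B {\bf 257}, 867 (1985); J. Rudnick, H. Guo and D. Jasnow, J. Stat. Phys. {\bf 41}, 353 (1985).
\bibitem{r3} C.B. Yang and X. Cai, arXiv:cond-mat/9801212.
\bibitem{r4} A. Gambassi and S. Dietrich, J. Stat. Phys. {\bf 123}, 929 (2006); for a review see D.M. Dantchev and S. Dietrich, arXiv:2203.15050.
\bibitem{r5} M. Krech and S. Dietrich, Phys. Rev. A {\bf 46}, 1886 (1992).
\bibitem{r6} V. Dohm, arXiv:1401.2374.
\bibitem{r7} A.P. Levanyuk, Sov. Phys. JETP {\bf 9}, 571 (1959); V.L. Ginzburg, Sov. Phys. Solid State {\bf 2}, 1824 (1961).
\bibitem{r8} J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. {\bf 45}, 203 (1975); Ann. Phys. (N.Y.) {\bf 101}, 610 and 631 (1976).
\bibitem{r9} J. Bricmont, J.L. Lebowitz and C.E. Pfister, Commun. Math. Phys. {\bf 78}, 117 (1980).
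\bibitem{r10} J. Bricmont, J.-R. Fontaine, J.L. Lebowitz, E.H. Lieb and T. Spencer, Commun. Math. Phys. {\bf 78}, 545 (1981).
\bibitem{r11} A. Chandra, T.S. Gunaratnam and H. Weber, arXiv:2006.15933.
\bibitem{r12} B. Gess, K. Seong and P. Tsatsoulis, arXiv:2404.14539.
\bibitem{r13} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970); C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, {\it ibid.} {\bf 22}, 89 (1971); B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field Theory} (Princeton University Press, 1974), Chap.~VIII.
\bibitem{r14} J. Fr\"ohlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978); M. Biskup, arXiv:math-ph/0610025.
\bibitem{r15} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
\bibitem{r16} J.M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\end{thebibliography}
\end{document}
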